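\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{Assumption}[theorem]{Assumption}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Amb}{Amb}
\newcommand{\cc}{\mathfrak{c}}

\begin{document}

\title[Nearest points in strictly convex Banach spaces]{Generic non-uniqueness of nearest points in strictly convex Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stechkin's problem asks whether, in a strictly convex Banach space,
the points with more than one nearest point in a given set always
form a meagre set. It is answered in the negative. Every strictly
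convex Banach space containing $\ell^1(\omega_1)$ has an equivalent
strictly convex norm and a closed set for which these points are
nonmeagre in every ball. If the space contains $\ell^1(\cc)$, as
$\ell^\infty$ does, then a generic point can even be given continuum
many nearest points. On $\ell^1(\omega_1)$ the norm is locally
uniformly convex at all but $\aleph_1$ points of its unit sphere,
whereas countably many exceptional points never suffice.
\end{abstract}

\maketitle

\section{Introduction}

The uniqueness of best approximations has been studied since the work
of P.~L.~Chebyshev in the 1850s. In a strictly convex space, a point
has at most one nearest point in a convex set. For a nonconvex set $A$
this fails already in the plane, and one asks instead for the size of
the \emph{ambiguous locus} $\Amb(A)$, the set of points with at least
two nearest points in $A$. In 1945, P.~Erd\H{o}s showed that it is a
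null set when the ambient space is Euclidean (see \cite{Erdos}).

In infinite dimension the natural notion of smallness is Baire
category, and the theory begins with the 1963 article \cite{Stechkin}
of S.~B.~Stechkin. He proved that $\Amb(A)$ has empty interior in every
strictly convex Banach space, and that it is meagre if the norm is
locally uniformly convex. This left the following question, often
called Stechkin's conjecture (see \cite{Cobzas,Revalski} for
background):
\begin{quote}
\emph{Is $\Amb(A)$ meagre for every nonempty subset $A$ of every
strictly convex Banach space?}
\end{quote}
The answer is affirmative for separable spaces, by S.~V.~Konyagin
\cite{Konyagin} and L.~Zaj\'{\i}\v{c}ek \cite{Zajicek}, and it was
extended to classes of nonseparable spaces by N.~V.~Zhivkov
\cite{Zhivkov}. A theorem of M.~Fabian and D.~Preiss \cite{Fabian}
gives it for every subspace of a space containing a dense continuous
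linear image of an Asplund space, hence for all Asplund spaces and all
weakly compactly generated spaces. We know of no earlier answer in the
general case.

Our starting point is a device used by L.~Yang
\cite[Proposition 4.1 and Theorem 4.2]{Yang} in his study of the generic
uniqueness of Fr\'{e}chet medians. When a data point slides towards a
median, that median survives, and every competitor which is not
aligned with the motion is eliminated. For nearest points the same
device is already present in \cite{Stechkin}. It is normally a way of
producing uniqueness, and we turn it to the opposite purpose. We build
a space in which a slide fixes one feature of all nearby minimizers
but always leaves room for another slide in a new direction. A generic
point is then the outcome of infinitely many slides, and after them
there remains a free direction, along which both senses are optimal.

This paper shows that the answer to Stechkin's question is negative,
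and that it fails in a large class of spaces. Section 2 records what
sliding gives on the positive side: by Theorem \ref{positive},
$\Amb(A)$ is meagre whenever the points of the unit sphere at which
local uniform convexity fails form a separable set. Section 3
constructs the norms. The main result is Theorem \ref{main} in Section
4. It states that every strictly convex Banach space containing
$\ell^1(\omega_1)$ has an equivalent strictly convex norm and a closed
set $A$ such that $\Amb(A)$ is nonmeagre in every nonempty open set. If
the space contains $\ell^1(\cc)$, where $\cc$ is the cardinality of the
continuum, then $\Amb(A)$ can be made residual. No additional
set-theoretic axiom is used. Thus counterexamples exist in
$\ell^\infty$, and also in the smallest density character which the
separable theorem permits. On $\ell^1(\omega_1)$ the norm is locally
uniformly convex outside a discrete set of $\aleph_1$ unit vectors, so
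the separability assumption of Theorem \ref{positive} is sharp.
Finally, we determine the spaces $L^1(\mu)$ in which the answer is
affirmative for all equivalent strictly convex norms. All spaces are
real.

\section{Uniqueness of nearest points in strictly convex spaces}

In this section $(X,\|\cdot\|)$ is a strictly convex Banach space, $A$
is a nonempty subset of $X$, and $d(x)=\dist(x,A)$. Recall that the norm
is \emph{locally uniformly convex} (LUR) at a unit vector $u$ if every
sequence of unit vectors $v_k$ with $\|u+v_k\|\to2$ converges to $u$.

\begin{definition}
Let $d(x)>0$. A unit vector $u$ is called a \emph{direction} of $x$ if
$x+d(x)u\in A$.
\end{definition}

Thus $\Amb(A)$ consists of the points with two distinct directions.
The effect of sliding a point along one of its directions is the
following.

\begin{proposition}\label{slide}
Let $u$ be a direction of $x$, let $0<t<r=d(x)$ and put $y=x+tu$. Then
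$d(y)=r-t$, and $a=x+ru$ is the only nearest point of $y$. If the norm
is LUR at $u$, then every sequence $a_k\in A$ with $\|a_k-y\|\to d(y)$
converges to $a$.
\end{proposition}

\begin{proof}
Since $d$ is $1$-Lipschitz, $r-t\leq d(y)\leq\|a-y\|=r-t$. Let $(a_k)$
be as in the statement and put $v_k=(a_k-y)/\|a_k-y\|$. From
$\|a_k-x\|\geq r$ we get $\|tu+(r-t)v_k\|\to r$. Choose functionals
$f_k$ of norm one which norm these vectors. Then $f_k(u)\to1$ and
$f_k(v_k)\to1$, so $\|u+v_k\|\to2$. This gives the last assertion.
Applied to a constant sequence, together with strict convexity, it
gives the uniqueness.
\end{proof}

The next two lemmas are localized forms of the known arguments for
locally uniformly convex spaces and for separable spaces.

\begin{lemma}\label{LUR directions}
The points of $\Amb(A)$ having a direction at which the norm is LUR form
a meagre set.
\end{lemma}

\begin{proof}
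Let $W_n$ be the set of all $y$ such that, for some $\delta>0$,
\[\diam\{a\in A:\|a-y\|\leq d(y)+\delta\}<1/n.\]
This set is open, because $d$ is $1$-Lipschitz. A point $x$ as in the
statement lies outside $W_n$ for large $n$. By Proposition
\ref{slide} it lies in the closure of every $W_n$. Hence it belongs to
one of the nowhere dense sets $\overline{W_n}\setminus W_n$.
\end{proof}

\begin{lemma}\label{separable directions}
Let $S$ be a separable subset of the unit sphere. The points having
two distinct directions in $S$ form a meagre set.
\end{lemma}

\begin{proof}
Let $S_0$ be a countable dense subset of $S$. Take $p,q\in S_0$ and
rational $\theta,r>0$ with $\|p+q\|<2-2\theta$. Let $E$ be the set of all
$x$ with $d(x)>r$ which have directions $u,v$ satisfying
$\|u-p\|\leq\theta$ and $\|v-q\|\leq\theta$. By strict convexity, the
countably many sets $E$ cover the set in the statement. For $x\in E$
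and $0<t<r$, Proposition \ref{slide} gives
\[d(x+tp)\leq d(x)-(1-\theta)t,\qquad d(x+tq)\leq d(x)-(1-\theta)t.\]
These inequalities persist on $\overline E$. If $x$ were an interior
point of $\overline E$, then for small $t$ we would have
$d(x+tp+tq)\leq d(x)-2(1-\theta)t$. This contradicts
$\|p+q\|<2-2\theta$, so $E$ is nowhere dense.
\end{proof}

Together the two lemmas give the result of this section.

\begin{theorem}\label{positive}
If the unit vectors at which the norm is not LUR form a separable set,
then $\Amb(A)$ is meagre.
\end{theorem}

\section{Strictly convex norms in spaces containing $\ell^1(\kappa)$}

We identify a cardinal with its initial ordinal. The following
assumption is in force in this section and in the next one, up to
Theorem \ref{main}.

\begin{Assumption}\label{assump}
$(X,|\cdot|)$ is a strictly convex Banach space, $\kappa$ is $\omega_1$ or
$\cc$, and $(e_\gamma)_{\gamma<\kappa}$ is a family in $X$ equivalent to
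the unit vector basis of $\ell^1(\kappa)$. Its closed linear span is
denoted by $Y$.
\end{Assumption}

In both cases, every countable subset of $\kappa$ is bounded in
$\kappa$.

It is well known that the norm of $\ell^1(\kappa)$ grows at full speed,
from any point $x$, in both directions $\pm e_\gamma$, for every $\gamma$
outside the support of $x$. This does not answer the question, since a
norm which dominates the $\ell^1$-norm and gives length one to every
$e_\gamma$ is the $\ell^1$-norm itself. We shall lower the $\ell^1$-norm
enough to leave room for a strictly convex norm above it, while
keeping such pairs of directions at many points.

The first lemma transfers the behaviour of $\ell^1(\kappa)$ to $X$. The
extension operator in its proof is a device of Pe\l czy\'nski
\cite{Pelczynski}, and renormings of this kind are studied in
\cite{Aviles}.

\begin{lemma}\label{filtration}
There are a continuous seminorm $R$ on $X$ and an increasing family
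$(X_\alpha)_{\alpha<\kappa}$ of closed subspaces with union $X$, such that
$e_\beta\in X_\alpha$ for $\beta<\alpha$ and the following properties hold.

i) The formula $\|z\|=R(z)+\inf_{y\in Y}|z-y|$ defines an equivalent norm
on $X$.

ii) For $z\in X_\alpha$ and every finitely supported family
$(t_\beta)_{\alpha\leq\beta<\kappa}$ of real numbers,
\begin{equation}\label{additive}
R\Big(z+\sum t_\beta e_\beta\Big)=R(z)+\sum|t_\beta|,\qquad
\Big\|z+\sum t_\beta e_\beta\Big\|=\|z\|+\sum|t_\beta|.
\end{equation}
In particular, both $R$ and $\|\cdot\|$ restrict to the $\ell^1$-norm on
$Y$.
\end{lemma}

\begin{proof}
Give $\Omega=\{-1,1\}^\kappa$ the product of the uniform probabilities,
and let $r_\gamma$ be the coordinate functions. The assignment
$e_\gamma\mapsto r_\gamma$ defines a bounded operator
$Y\to L^\infty(\Omega)$. The space $L^\infty$ of a probability measure is
injective (see \cite[Section 4.3]{Albiac}), so this operator extends
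to a bounded operator $T:X\to L^\infty(\Omega)$. Put
$R(z)=\|Tz\|_\infty$, and let $X_\alpha$ consist of those $z$ for which $Tz$
has a representative depending only on the coordinates below $\alpha$.
These are closed subspaces. Their union is $X$, because a measurable
function depends on countably many coordinates.

If $z\in X_\alpha$, then $Tz$ is independent of
$(r_\beta)_{\beta\geq\alpha}$, and finitely many of the $r_\beta$ take any
prescribed signs with positive probability. This proves the first
equality in \eqref{additive}. The second follows, since the distance
to $Y$ is invariant under translations by $Y$.

Finally, there is a constant $C$ with $|y|\leq CR(y)$ on $Y$. Hence
\[|z|\leq CR(z)+(C\|T\|+1)|z-y|\qquad(z\in X,\ y\in Y),\]
so that $\|\cdot\|$ dominates a multiple of $|\cdot|$. The reverse
domination is clear.
\end{proof}

For each $\gamma<\kappa$ we now fix a function $c_\gamma:\kappa\to[0,1)$.
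These functions are arbitrary in the present section, and will be
specified in the next one.

\begin{definition}
A linear functional $\varphi$ on $X$ is \emph{admissible} if
$|\varphi|\leq R$, if $\varphi(e_\beta)\neq0$ for only finitely many $\beta$,
and if
\begin{equation}\label{ceiling}
|\varphi(e_\beta)|\leq c_\gamma(\beta)\qquad
\text{whenever $\beta<\gamma$ and $\varphi(e_\gamma)\neq0$.}
\end{equation}
We put
\[N(z)=\sup\{\varphi(z):\varphi\text{ admissible}\},\qquad
P(z)=\tfrac12\big(N(z)+\|z\|\big).\]
\end{definition}

Admissibility is preserved under multiplication by any number in
$[-1,1]$. Thus $N$ is a seminorm, $P$ is an equivalent norm, and
\[N\leq R\leq\|\cdot\|,\qquad N\leq P\leq\|\cdot\|.\]
Condition \eqref{ceiling} says that the use of a coordinate $\gamma$
imposes a ceiling on all earlier coordinates. Conversely, a
functional which respects this ceiling can be given the value $1$ or
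$-1$ at $e_\gamma$.

\begin{lemma}\label{extension}
Let $\varphi$ be admissible, let $\alpha\leq\gamma<\kappa$ and
$s\in\{-1,1\}$. Assume that $|\varphi(e_\beta)|\leq c_\gamma(\beta)$ for all
$\beta<\alpha$. Then there is an admissible $\psi$ such that
$\psi=\varphi$ on $X_\alpha$, $\psi(e_\gamma)=s$, and $\psi(e_\beta)=0$ for
all other $\beta\geq\alpha$. Consequently,
\begin{equation}\label{gain}
N(z\pm te_\gamma)\geq\varphi(z)+t\qquad(z\in X_\alpha,\ t\geq0).
\end{equation}
\end{lemma}

\begin{proof}
For $z\in X_\alpha$ and finitely supported $(t_\beta)_{\beta\geq\alpha}$, set
\[\psi\Big(z+\sum t_\beta e_\beta\Big)=\varphi(z)+st_\gamma.\]
By \eqref{additive}, $\psi$ is well defined and satisfies
$|\psi|\leq R$. The Hahn--Banach theorem extends it to $X$ with the same
bound. If $\psi(e_\xi)\neq0$, then either $\xi<\alpha$ or $\xi=\gamma$. In
the first case the ceiling imposed by $\xi$ is respected because
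$\varphi$ is admissible, and in the second case by assumption.
\end{proof}

The following lemma shows that there is room between $P$ and
$\|\cdot\|$.

\begin{lemma}\label{room}
We have $N(e_\gamma)=P(e_\gamma)=\|e_\gamma\|=1$ for every $\gamma$. If $z$ is
not a multiple of any $e_\gamma$, then $P(z)<\|z\|$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{gain} with $\varphi=0$. For the
second, it is enough to prove $N(z)<\|z\|$. If $z\notin Y$, then
$N(z)\leq R(z)<\|z\|$. Otherwise $z=\sum z_\xi e_\xi$ has two nonzero
coordinates $z_\beta,z_\gamma$ with $\beta<\gamma$. An admissible $\varphi$
satisfies $|\varphi(e_\xi)|\leq1$ for all $\xi$, and either
$\varphi(e_\gamma)=0$ or $|\varphi(e_\beta)|\leq c_\gamma(\beta)$. Therefore
\[N(z)\leq\|z\|-\min\big\{|z_\gamma|,\,(1-c_\gamma(\beta))|z_\beta|\big\}<\|z\|.
\qedhere\]
\end{proof}

We can now construct the norm in which distances will be measured.

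\begin{theorem}\label{norm}
There is an equivalent strictly convex norm $M$ on $X$ such that
$P\leq M$ and $M(e_\gamma)=1$ for every $\gamma<\kappa$. If $|\cdot|$ is LUR,
then $M$ is LUR at each of its unit vectors outside the discrete set
$D=\{\pm e_\gamma:\gamma<\kappa\}$, and each of its unit vectors is a
strongly exposed point of its unit ball.
\end{theorem}

\begin{proof}
Choose $a>0$ with $a|\cdot|\leq\|\cdot\|$. For $n\geq1$ define norms by
\[Q_n(z)^2=(1-2^{-n})\|z\|^2+2^{-n}a^2|z|^2,\qquad M_n=\max\{P,Q_n\},\]
and put
\[M(z)^2=\sum_{n\geq1}2^{-n}M_n(z)^2.\]
Then $P\leq M\leq\|\cdot\|$. Hence $M$ is an equivalent norm and
$M(e_\gamma)=1$.

Let $M(p)=1$ and $p\notin D$. Since $Q_n(p)\to\|p\|$, Lemma \ref{room}
allows us to fix $n$ with $Q_n(p)>P(p)$. Let $(z_k)$ be a sequence with
$M(z_k)=1$ and $M(p+z_k)\to2$. For any norm $F$ we write
\[\Delta_k(F)=2F(p)^2+2F(z_k)^2-F(p+z_k)^2\geq\big(F(p)-F(z_k)\big)^2.\]
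We have $\sum_j2^{-j}\Delta_k(M_j)=\Delta_k(M)\to0$, so
$\Delta_k(M_n)\to0$. As $M_n(p)=Q_n(p)$, it follows that
\[M_n(z_k)\to Q_n(p),\qquad M_n(p+z_k)\to2Q_n(p).\]
On the other hand,
\[\limsup_kP(p+z_k)\leq P(p)+Q_n(p)<2Q_n(p).\]
Thus $Q_n(p+z_k)\to2Q_n(p)$. Together with $Q_n(z_k)\leq M_n(z_k)$, this
gives $\Delta_k(Q_n)\to0$, and then $\Delta_k(|\cdot|)\to0$. In other
words,
\begin{equation}\label{transfer}
|z_k|\to|p|,\qquad|p+z_k|\to2|p|.
\end{equation}

For a constant sequence $z_k=z$, \eqref{transfer} and the strict
convexity of $|\cdot|$ yield $z=p$. So no nondegenerate segment of the
unit sphere of $M$ has an endpoint outside $D$. Since $D$ is discrete,
the sphere contains no nondegenerate segment at all, and $M$ is
strictly convex.

Suppose now that $|\cdot|$ is LUR. Then \eqref{transfer} implies
$z_k\to p$. Hence $M$ is LUR at $p$, and any supporting functional at
$p$ exposes it strongly. It remains to consider $e_\gamma$. Let $\psi$ be
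given by Lemma \ref{extension} with $\varphi=0$, $\alpha=0$ and $s=1$.
Then $\psi\leq N\leq M$ and $\psi(e_\gamma)=1$. If $M(z_k)\leq1$ and
$\psi(z_k)\to1$, then
\[\psi(z_k)\leq R(z_k)\leq\|z_k\|=2P(z_k)-N(z_k)\leq2-\psi(z_k).\]
So $\|z_k\|-R(z_k)\to0$, and there are $y_k\in Y$ with $z_k-y_k\to0$. The
$\ell^1$-norm of $y_k$ and its $\gamma$-th coordinate $\psi(y_k)$ both tend
to $1$. Therefore $z_k\to e_\gamma$.
\end{proof}

\section{Non-uniqueness of nearest points of generic points}

We first specify the ceilings. Let $\mathcal{C}_0$ be the set of
finitely supported functions $\kappa\to[0,1)$ with rational values. We
enlarge it to a family $\mathcal{C}$ as follows.

\smallskip
(a) For the construction with $\kappa=\cc$, the family $\mathcal{C}$
consists of all countably supported functions $\kappa\to[0,1)$.

(b) For the construction with $\kappa=\omega_1$, fix an injection
$h_\lambda:\lambda\to\{1,2,\dots\}$ for each countable limit ordinal
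$\lambda$. The family $\mathcal{C}$ consists of $\mathcal{C}_0$ and of the
functions
\[c^{\lambda,k}(\beta)=
\begin{cases}
1-\dfrac{1}{k+h_\lambda(\beta)},&\text{if $\beta<\lambda$;}\\[2mm]
0,&\text{if $\beta\geq\lambda$,}
\end{cases}
\qquad k=1,2,\dots\]

In either case $\mathcal{C}$ has cardinality $\kappa$. We may therefore
choose $(c_\gamma)_{\gamma<\kappa}$ in $\mathcal{C}$ so that every member of
$\mathcal{C}$ occurs $\kappa$ times. It then occurs $\kappa$ times beyond
any given ordinal $\alpha<\kappa$.

\begin{definition}
A point $x\in X$ is a \emph{fork} if there are $\kappa$ ordinals
$\gamma<\kappa$ such that
\[P(x+te_\gamma)=P(x-te_\gamma)=P(x)+t\qquad\text{for all }t\geq0.\]
\end{definition}

Our task is to show that forks are abundant. For $\gamma<\kappa$ put
\begin{gather*}
N_\gamma(z)=\sup\{\varphi(z):\varphi\text{ admissible},\ \varphi(e_\gamma)=0\},\\
O_\gamma=\{z\in X:N_\gamma(z)<N(z)\},\qquad
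\rho_\gamma(z)=\inf_{x\in X_\gamma}\|z-x\|.
\end{gather*}
The functions $N$, $N_\gamma$ and $\rho_\gamma$ are $1$-Lipschitz for
$\|\cdot\|$, so $O_\gamma$ is open. At a point of $O_\gamma$, every admissible
functional which is close enough to being optimal must use the
coordinate $\gamma$.

The next lemma is the sliding step. We move a point in a direction
$e_\gamma$ along which $N$ grows at almost full speed, and this eliminates
all the competing functionals which vanish at $e_\gamma$.

\begin{lemma}\label{push}
Let $V\subset X$ be nonempty and open, and let $\delta>0$. There exist
$b\in\mathcal{C}_0$ and a set $I\subset\kappa$ of cardinality $\kappa$ with
the following property. For every $\gamma\in I$ we have $c_\gamma=b$, and
there is a closed $\|\cdot\|$-ball $B_\gamma$, of radius in $(0,\delta)$,
such that
\[B_\gamma\subset V\cap O_\gamma\cap\{0<\rho_\gamma<\delta\}.\]
\end{lemma}

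\begin{proof}
Take $x\in V$ and $\eta\in(0,\delta/2)$ such that $V$ contains the closed
ball of centre $x$ and radius $2\eta$. Choose $\alpha$ with $x\in X_\alpha$,
and an admissible $\varphi$ with $\varphi(x)>N(x)-\eta/4$. After
multiplying $\varphi$ by a number slightly less than $1$, we may assume
that $|\varphi(e_\beta)|<1$ for all $\beta$. Then there is
$b\in\mathcal{C}_0$ with $|\varphi(e_\beta)|\leq b(\beta)$ for all $\beta$.

Let $I=\{\gamma\geq\alpha:c_\gamma=b\}$. For $\gamma\in I$, let $B_\gamma$ be the
closed ball of centre $x+\eta e_\gamma$ and radius $\eta/8$. It is
contained in $V$. By \eqref{additive} we have
$\rho_\gamma(x+\eta e_\gamma)=\eta$, hence $0<\rho_\gamma<\delta$ on $B_\gamma$.
For $z\in B_\gamma$, inequality \eqref{gain} gives
\[N(z)\geq\varphi(x)+\eta-\frac{\eta}{8}>N(x)+\frac{5\eta}{8},\]
whereas
\[N_\gamma(z)\leq N_\gamma(x+\eta e_\gamma)+\frac{\eta}{8}\leq N(x)+\frac{\eta}{8}.\]
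Thus $z\in O_\gamma$.
\end{proof}

An infinite succession of slides produces a fork, provided that its
ceilings lie below a single member of $\mathcal{C}$.

\begin{lemma}\label{limit}
Let $x\in X$ and let $\gamma_1<\gamma_2<\cdots$ be ordinals below $\kappa$
such that $x\in O_{\gamma_n}$ for all $n$ and $\rho_{\gamma_n}(x)\to0$. Put
$\gamma_0=0$, and assume that some $c\in\mathcal{C}$ satisfies
\begin{equation}\label{envelope}
c_{\gamma_n}(\beta)\leq c(\beta)\qquad
\text{for all $n\geq1$ and $\gamma_{n-1}\leq\beta<\gamma_n$.}
\end{equation}
Then $x$ is a fork.
\end{lemma}

\begin{proof}
There are $\kappa$ ordinals $\gamma\geq\sup_n\gamma_n$ with $c_\gamma=c$. Fix
one of them, and let $t\geq0$. Since $X_\gamma$ is closed, it contains
$x$. So $\|x\pm te_\gamma\|=\|x\|+t$ by \eqref{additive}. As
$N(e_\gamma)=1$, it only remains to prove that
$N(x\pm te_\gamma)\geq N(x)+t$.

Given $\varepsilon>0$, choose $n$ and $x'\in X_{\gamma_n}$ with
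$\|x-x'\|<\varepsilon$. Since $x\in O_{\gamma_1}\cap\dots\cap O_{\gamma_n}$,
there is an admissible $\varphi$ with
\[\varphi(x)>\max\{N(x)-\varepsilon,\,N_{\gamma_1}(x),\dots,N_{\gamma_n}(x)\}.\]
Necessarily $\varphi(e_{\gamma_j})\neq0$ for $1\leq j\leq n$. By
\eqref{ceiling} and \eqref{envelope}, it follows that
$|\varphi(e_\beta)|\leq c(\beta)=c_\gamma(\beta)$ for all $\beta<\gamma_n$. Lemma
\ref{extension} with $\alpha=\gamma_n$ now gives
\[N(x\pm te_\gamma)\geq N(x'\pm te_\gamma)-\varepsilon
\geq\varphi(x')+t-\varepsilon\geq N(x)+t-3\varepsilon.\]
Letting $\varepsilon\to0$ finishes the proof.
\end{proof}

In case (a), condition \eqref{envelope} can always be met.

\begin{proposition}\label{residual}
In case \emph{(a)}, the forks form a residual subset of $X$.
\end{proposition}

\begin{proof}
The sets
\[G_m=\bigcup_{\gamma<\kappa}\big(O_\gamma\cap\{0<\rho_\gamma<1/m\}\big),
\qquad m\geq1,\]
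are open, and they are dense by Lemma \ref{push}. Let $x$ belong to all
of them. Then we can choose ordinals $\gamma_n$ with $x\in O_{\gamma_n}$
such that $\rho_{\gamma_n}(x)$ decreases strictly to $0$. Since
$\rho_\gamma(x)$ is a nonincreasing function of $\gamma$, the sequence
$(\gamma_n)$ is strictly increasing. Put $\gamma_0=0$, define
$c(\beta)=c_{\gamma_n}(\beta)$ for $\gamma_{n-1}\leq\beta<\gamma_n$, and let
$c$ vanish elsewhere. This function has countable support and values
in $[0,1)$, so it belongs to $\mathcal{C}$. By Lemma \ref{limit}, $x$ is a
fork.
\end{proof}

In case (b) only $\aleph_1$ ceilings are available. We therefore choose
$c$ first and adapt the slides to it.

\begin{proposition}\label{nonmeagre}
In case \emph{(b)}, the forks lying in any nonempty open set $U$ form a
nonmeagre set.
\end{proposition}

\begin{proof}
Let $D_0,D_1,\dots$ be dense open subsets of $X$. We must find a fork in
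$U\cap\bigcap_nD_n$.

We construct a tree $\mathcal{T}$ of finite increasing sequences of
countable ordinals, together with a nonempty open set $V_\sigma$ for each
$\sigma\in\mathcal{T}$. For the empty sequence let
$V_\emptyset=U\cap D_0$. Suppose that $\sigma\in\mathcal{T}$ has length $n$.
Apply Lemma \ref{push} to $V_\sigma$ with $\delta=1/(n+1)$. We obtain
$b_\sigma\in\mathcal{C}_0$, an uncountable set $I_\sigma$, and closed balls
$B_{\sigma\gamma}\subset V_\sigma$ for $\gamma\in I_\sigma$. After discarding
countably many elements, we may assume that every element of $I_\sigma$
exceeds the entries of $\sigma$. The immediate successors of $\sigma$ in
$\mathcal{T}$ are the sequences $\sigma\gamma$ with $\gamma\in I_\sigma$, and we
set
\[V_{\sigma\gamma}=\operatorname{int}(B_{\sigma\gamma})\cap D_{n+1}.\]

For each $\sigma\in\mathcal{T}$ choose a positive integer $k(\sigma)$ with
$b_\sigma\leq1-1/k(\sigma)$. Since $I_\sigma$ is uncountable, there are an
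integer $m(\sigma)$ and an uncountable set $J_\sigma\subset I_\sigma$ such
that
\[k(\sigma\gamma)=m(\sigma)\qquad\text{for all }\gamma\in J_\sigma.\]
Only countably many sequences have all their entries below a given
countable ordinal. Hence we can choose countable ordinals
$\lambda_1<\lambda_2<\cdots$ so that $J_\sigma$ meets the interval
$(\lambda_j,\lambda_{j+1})$ whenever $\sigma\in\mathcal{T}$ has all its
entries below $\lambda_j$. Let $\lambda=\sup_j\lambda_j$. Then
$J_\sigma\cap\lambda$ is cofinal in $\lambda$ for every
$\sigma\in\mathcal{T}$ with entries below $\lambda$. Put
$c=c^{\lambda,k(\emptyset)}$.

We now select a branch $(\gamma_1,\gamma_2,\dots)$ of $\mathcal{T}$ with
entries below $\lambda$. Suppose that
$\sigma=(\gamma_1,\dots,\gamma_{n-1})$ has been chosen. As $h_\lambda$ is
injective, only finitely many $\beta<\lambda$ satisfy
$h_\lambda(\beta)<m(\sigma)$. Take $\gamma_n\in J_\sigma\cap\lambda$ larger
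than all of them. Then, for $\gamma_n\leq\beta<\lambda$,
\[c(\beta)\geq1-\frac{1}{m(\sigma)}=1-\frac{1}{k(\sigma\gamma_n)}
\geq b_{\sigma\gamma_n}(\beta).\]
Whatever successor $\gamma_{n+1}$ is chosen at the next step, we have
$c_{\gamma_{n+1}}=b_{\sigma\gamma_n}$. Moreover, for $\beta<\gamma_1$,
\[c(\beta)\geq1-\frac{1}{k(\emptyset)}\geq b_\emptyset(\beta)=c_{\gamma_1}(\beta).\]
Thus the branch satisfies \eqref{envelope}.

The closed balls $B_{(\gamma_1,\dots,\gamma_n)}$ are nested and their radii
tend to zero. Their common point $x$ lies in $U\cap\bigcap_nD_n$, and it
satisfies $x\in O_{\gamma_n}$ and $\rho_{\gamma_n}(x)<1/n$ for all $n$. By
Lemma \ref{limit}, it is a fork.
\end{proof}

We come to the answer to Stechkin's question.

\begin{theorem}\label{main}
Let $X$ be a strictly convex Banach space.

i) If $X$ contains an isomorphic copy of $\ell^1(\omega_1)$, then there
are an equivalent strictly convex norm $M$ and a nonempty closed
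nowhere dense set $A\subset X$ such that the points with uncountably many
$M$-nearest points in $A$ form a nonmeagre set in every nonempty open
subset of $X$.

ii) If $X$ contains an isomorphic copy of $\ell^1(\cc)$, then $M$ and $A$
can be chosen so that the points with at least $\cc$ $M$-nearest points in
$A$ form a residual subset of $X$.

If the original norm of $X$ is LUR, then one may also require that every
point of the unit sphere of $M$ be strongly exposed, and that $M$ be LUR
outside a discrete subset of this sphere, of cardinality $\aleph_1$ in i)
and $\cc$ in ii).
\end{theorem}

\begin{proof}
Use construction (b) for i) and construction (a) for ii), and let $M$
be given by Theorem \ref{norm}. The last assertion is then part of that
theorem.

By Zorn's lemma there is a maximal family $\mathcal{B}$ of pairwise
disjoint open balls of the norm $P$. Its union is dense, so that
\[A=X\setminus\bigcup_{B\in\mathcal{B}}B\]
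is closed and nowhere dense. The balls being open and disjoint, $A$
contains the boundary of each of them. In particular it is nonempty.

Let $B=\{z:P(z-a_B)<r_B\}$ belong to $\mathcal{B}$, and let $x\in B$ be such
that $x-a_B$ is a fork. Put $t=r_B-P(x-a_B)>0$. For every $a\in A$,
\[M(a-x)\geq P(a-x)\geq P(a-a_B)-P(x-a_B)\geq t.\]
On the other hand, for $\kappa$ ordinals $\gamma$, both points
$x\pm te_\gamma$ lie on the boundary of $B$, hence in $A$. Their
$M$-distance from $x$ is $t$. So $x$ has at least $\kappa$ nearest points in
$A$.

Every nonempty open set meets some $B\in\mathcal{B}$, so i) follows from
Proposition \ref{nonmeagre}. For ii), Proposition \ref{residual}
provides nowhere dense sets $F_n$ whose union contains all the points
which are not forks. A point with fewer than $\cc$ nearest points then
belongs to $A$ or to one of the sets
\[\bigcup_{B\in\mathcal{B}}\big(B\cap(a_B+F_n)\big),\qquad n\geq1.\]
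Each of these sets is nowhere dense, again because the balls are open
and disjoint. This proves ii).
\end{proof}

For $L^1$-spaces, Theorem \ref{main} and the known positive results
leave no gap.

\begin{corollary}
For a measure $\mu$, the following conditions are equivalent.

i) For every equivalent strictly convex norm on $L^1(\mu)$ and every
nonempty set $A\subset L^1(\mu)$, the set $\Amb(A)$ is meagre.

ii) Every family of nonzero, disjointly supported elements of $L^1(\mu)$
is countable.

\noindent In particular, $\ell^1(\Gamma)$ satisfies i) if and only if
$\Gamma$ is countable.
\end{corollary}

\begin{proof}
Every order continuous Banach lattice, and so $L^1(\mu)$, has an
equivalent LUR norm (see \cite{Davis}). If ii) fails, then $L^1(\mu)$
contains $\ell^1(\omega_1)$, and Theorem \ref{main} shows that i) fails.

If ii) holds, then all elements of $L^1(\mu)$ vanish almost everywhere
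outside the union of the supports of a maximal disjoint family. This
union is $\sigma$-finite. Hence $L^1(\mu)$ is isometric to $L^1(\nu)$ for
a finite measure $\nu$, and it contains a dense continuous linear image
of the Asplund space $L^2(\nu)$. On such a space, the theorem of Fabian
and Preiss \cite{Fabian} asserts that for every Lipschitz function $d$
and all $x$ in a residual set there is a continuous linear functional
$\xi$ with
\[\liminf_{t\downarrow0}\frac{d(x+th)-d(x)}{t}\leq\xi(h)\leq
\limsup_{t\downarrow0}\frac{d(x+th)-d(x)}{t}\qquad\text{for all }h.\]
Take for $d$ the distance to $A$ in a given strictly convex norm. Then
$\xi$ has norm at most $1$, and $\xi(u)=-1$ for every direction $u$ of
$x$, by Proposition \ref{slide}. By strict convexity there is at most
one such $u$.
\end{proof}

\begin{remark}
The space $\ell^\infty$ contains $\ell^1(\cc)$, and it has the equivalent
strictly convex norm
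$(\|x\|_\infty^2+\sum_n2^{-n}x_n^2)^{1/2}$. So Theorem \ref{main} ii)
applies to it.
\end{remark}

\begin{remark}
The norm $(\|x\|_1^2+\|x\|_2^2)^{1/2}$ on $\ell^1(\omega_1)$ is LUR. Theorem
\ref{main} thus gives a counterexample of density character
$\aleph_1$, whose unit sphere consists of strongly exposed points and
has only $\aleph_1$ points at which the norm is not LUR. By Theorem
\ref{positive}, neither of these two cardinals can be lowered.
\end{remark}

\begin{remark}
We do not know whether every strictly convex Banach space with a
nonmeagre ambiguous locus must contain $\ell^1(\omega_1)$. Nor do we know
whether a residual ambiguous locus can be obtained in density
character $\aleph_1$ without additional axioms. Under the continuum
hypothesis it is given by Theorem \ref{main} ii).
\end{remark}

\end{document}
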